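# Second quantization of Ornstein–Uhlenbeck evolution operators: a short proof by halving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addona and De Fazio proved that non-autonomous Ornstein–Uhlenbeck operators on a Hilbert space are second quantizations. They deduced sharp hypercontractivity, compactness and Hilbert–Schmidt criteria, and a decay estimate. We give a short self-contained proof of all these statements, including the degenerate case. The substantial input in earlier proofs is Nelson's theorem, which we do not assume. Instead we show that the largest possible violation $d(L)$ of the hypercontractive inequality by $L$-Lipschitz functions satisfies
$$d(L)\le CL^3,\qquad d(L)\le 2\,d(L/\sqrt2),$$
and therefore vanishes. The first inequality follows from Taylor's formula in two real variables, and the second from Fubini's theorem.

## 1. The theorem

### Notation

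Let $X$ be a real separable Hilbert space. All Gaussian measures are centered and may be degenerate. For $\mu=N(0,Q_\mu)$, write $\mu(f)=\int f\,d\mu$, and let $H_\mu=Q_\mu^{1/2}X$ be the Cameron–Martin space, with norm $|\cdot|$. Its inner product satisfies
$$\langle Q_\mu a,h\rangle_{H_\mu}=\langle a,h\rangle_X\qquad(a\in X,\ h\in H_\mu).\tag{1}$$
Hence $Q_\mu X$ is dense in $H_\mu$, and $Q_\mu a\mapsto\langle a,\cdot\rangle_X$ extends to a linear isometry $h\mapsto w^\mu_h$ from $H_\mu$ into $L^2(\mu)$. The variable $w_h^\mu$ has law $N(0,|h|^2)$. Put
$$e^\mu_h=\exp\big(w^\mu_h-\tfrac12|h|^2\big).$$

*Second quantization.* The functions $e_h^\mu$ have inner products $\exp\langle h,k\rangle_{H_\mu}$. So do the vectors $\bigoplus_n h^{\otimes n}/\sqrt{n!}$ in the symmetric Fock space $\bigoplus_{n\ge0}H_\mu^{\odot n}$.

Both families are total. For the Fock vectors, differentiate along lines through $0$ and polarize. For the functions, suppose $f$ is orthogonal to all $e^\mu_h$. The entire function $z\mapsto\int e^{z\langle a,x\rangle}f(x)\,\mu(dx)$ vanishes on $\mathbb R$, hence at $z=i$. Thus $f\mu$ has zero Fourier transform, and $f=0$.

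Matching the two families therefore identifies $L^2(\mu)$ with the Fock space. By the generating function of the Hermite polynomials, this is the usual Wiener chaos decomposition.

For a contraction $T:H_\mu\to H_\nu$, the *second quantization* $\Gamma(T):L^2(\mu)\to L^2(\nu)$ is the operator $\bigoplus_nT^{\odot n}$, as in [AD, Definition 3.3]. The definition gives at once
$$\Gamma(T)e_h^\mu=e^\nu_{Th},\qquad\Gamma(T_1T_2)=\Gamma(T_1)\Gamma(T_2),\qquad\Gamma(T)^*=\Gamma(T^*).\tag{2}$$
The summand $n=0$ consists of the constants, and $\|T^{\odot n}\|\le\|T\|^n$. Therefore
$$\|\Gamma(T)f-\mu(f)\|_2\le\|T\|\,\|f-\mu(f)\|_2.\tag{3}$$

*Measurable extensions.* Given a bounded operator $R:H_\nu\to H_\mu$ and an orthonormal basis $(v_k)$ of $H_\nu$, put $\widetilde Rx=\sum_kw^\nu_{v_k}(x)Rv_k$. This orthogonal series converges in $L^2(\nu;X)$, because $\sum_k\|Rv_k\|_X^2\le\|R\|^2\operatorname{tr}Q_\mu$. By (1),
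$$\langle a,\widetilde Rx\rangle_X=w^\nu_{R^*Q_\mu a}(x)\quad\text{for $\nu$-a.e. }x.\tag{4}$$

### Statement

**Theorem.** Let $\mu,\nu$ be Gaussian measures on $X$, let $T:H_\mu\to H_\nu$ be a contraction, and put $\rho=\|T\|$.

**(a) Integral formula.** With $S=(I-T^*T)^{1/2}$, for $f\in L^2(\mu)$ and $\nu$-a.e. $x$,
$$\Gamma(T)f(x)=\int_Xf\big(\widetilde{T^*}x+\widetilde Sy\big)\,\mu(dy).$$
This formula defines an operator $L^p(\mu)\to L^p(\nu)$ of norm one for every $1\le p<\infty$, still denoted by $\Gamma(T)$.

**(b) Transition operators.** Let $U\in\mathscr L(X)$, and let $\sigma$ be a Gaussian measure with $Q_\mu=UQ_\nu U^*+Q_\sigma$. Then $U$ restricts to a contraction $H_\nu\to H_\mu$, and for $f\in L^1(\mu)$ and $\nu$-a.e. $x$,
$$\int_Xf(Ux+z)\,\sigma(dz)=\Gamma\big((U|_{H_\nu})^*\big)f(x).$$

In (c)–(f) assume $T\neq0$, and put $q_0=1+(p-1)\rho^{-2}$. The excluded case is trivial, since $\Gamma(0)f=\mu(f)$.

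**(c) Sharp hypercontractivity.** Let $1\le p,q<\infty$. If $q\le q_0$, then $\|\Gamma(T)f\|_q\le\|f\|_p$ for all $f\in L^p(\mu)$. If $q>q_0$, then $\Gamma(T)f\notin L^q(\nu)$ for some $f\in L^p(\mu)$.

**(d) Decay.** For $1<p<\infty$ and $f\in L^p(\mu)$,
$$\|\Gamma(T)f-\mu(f)\|_p\le c_p\,\rho\,\|f\|_p,\qquad c_p=2\max\{p-1,(p-1)^{-1}\}^{1/2}.$$

**(e) Compactness.** Let $1<p<\infty$ and $1\le q<\infty$. Then $\Gamma(T)$ is a compact operator $L^p(\mu)\to L^q(\nu)$ if and only if $T$ is compact, $\rho<1$ and $q<q_0$.

**(f) Hilbert–Schmidt property.** The operator $\Gamma(T):L^2(\mu)\to L^2(\nu)$ is Hilbert–Schmidt if and only if $T$ is Hilbert–Schmidt and $\rho<1$. In that case
$$\|\Gamma(T)\|_{HS}^2=\prod_k(1-\lambda_k)^{-1},$$
where the $\lambda_k$ are the eigenvalues of $T^*T$, counted with multiplicity.

### Evolution operators

Let $\{U(t,s)\}_{s\le t}$ be a strongly continuous evolution family on $X$, and let $B:\mathbb R\to\mathscr L(X)$ be bounded and strongly measurable. Put
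$$Q(t,s)=\int_s^tU(t,r)B(r)B(r)^*U(t,r)^*\,dr,$$
and assume $\sup_{s<t}\operatorname{tr}Q(t,s)<\infty$ for each $t$. Then $Q(t,s)$ increases to a trace class operator $Q(t,-\infty)$ as $s\to-\infty$. Define
$$\gamma_t=N(0,Q(t,-\infty)),\qquad P_{s,t}f(x)=\int_Xf(U(t,s)x+z)\,N(0,Q(t,s))(dz).$$

**Corollary** (the main result of [AD]). For $s\le t$, the operator $U(t,s)$ restricts to a contraction $V:H_{\gamma_s}\to H_{\gamma_t}$, and
$$P_{s,t}=\Gamma(V^*):L^p(\gamma_t)\to L^p(\gamma_s),\qquad1\le p<\infty.$$
If $V\ne0$, statements (c)–(f) hold for $P_{s,t}$ with $\mu=\gamma_t$, $\nu=\gamma_s$, $T=V^*$ and $\rho=\|V\|$. The compactness and Hilbert–Schmidt conditions may be imposed on $V$ instead of $V^*$.

*Proof.* Splitting the integral at $s$ gives
$$Q(t,-\infty)=U(t,s)Q(s,-\infty)U(t,s)^*+Q(t,s),$$
so (b) applies. Taking adjoints preserves the norm, compactness and the Hilbert–Schmidt property. ∎

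The Corollary covers Proposition 5.5, Corollaries 5.6–5.8 and Proposition 5.9 of [AD]. The Theorem covers their versions for general contractions, Propositions 4.10–4.12, 4.17 and 4.20.

One formula in [AD] needs correcting. It is printed as $\|\Gamma(T)\|_{HS}=\prod_k(1-\lambda_k^2)^{-1}$. In dimension one the singular values of $\Gamma(T)$ are $1,\rho,\rho^2,\dots$, so the norm is $(1-\rho^2)^{-1/2}$, as in (f).

## 2. Earlier proofs and what is new

**The representation.** The autonomous case is due to Chojnowska-Michalik and Goldys [CG], and the integral formula appears in Feyel and de La Pradelle [FP]. Applebaum and van Neerven [AN, §§2–3] proved the representation for two Gaussian measures on Banach spaces. The shortest approach I know identifies second quantization with a conditional expectation and tests on exponentials; see Janson [Ja, Chapter 4] and [AN]. Section 3 follows that approach.

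**The consequences.** In [AD], hypercontractivity is reduced to Nelson's theorem [Nel]. The compactness and Hilbert–Schmidt criteria are reduced to [CG], and decay is reduced to the known $L^p$ decay of the classical Ornstein–Uhlenbeck semigroup. More recently, Bartaloni [Ba] obtained compactness by Sobolev regularization under controllability and non-degeneracy assumptions, together with optimal decay rates in the periodic case.

The simplest complete proof previously available, to my knowledge, combines [Ja] or [AN] with the arguments of [CG] and a proof of Nelson's theorem. That last ingredient carries the difficulty. Its standard proofs need the following tools.

| Proof | Tools |
|---|---|
| Gross [Gr] | A two-point inequality, tensorization, the central limit theorem, and differentiation of norms along a semigroup |
| Neveu [Nev] | A Brownian realization, martingale representation, and Itô's formula |
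| Interpolation or heat flow [CDP, Le] | Differentiation along a flow on $\mathbb R^n$, Gaussian integration by parts, and passage to infinite dimension |

**What is new.** The contribution is the proof of Lemma 2 below, which uses none of these tools. It works directly on $X$, for an arbitrary contraction $T$, without coordinates. The test functions are never differentiated. The remaining assertions then take a few lines each. The resulting proof also gives an explicit constant in (d), and it shows that $\rho<1$ is necessary in (e) for all the stated exponents, whereas [AD] proves this for $p=q=2$.

The ingredients of Lemma 2 have precedents. De, Mossel and Neeman [DMN, §3] combine a Taylor estimate with cubic error and conditioning, in an induction on the number of variables that tracks cumulative third moments. Ledoux [Le] treats $u^\alpha v^\beta$ by the same concavity condition. The substitution $(\xi+\xi')/\sqrt2$ is familiar from Lieb [Li], and the gain $2\cdot2^{-3/2}<1$ also underlies Lindeberg's proof of the central limit theorem. The step I have not seen elsewhere is to take the worst case at each Lipschitz constant. It reduces the argument to a scalar recursion, with no induction on dimension and no limit theorem.

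Beyond basic measure theory and Hilbert space theory, we use three standard facts: Gaussian vectors have finite moments, uncorrelated jointly Gaussian families are independent, and the closed graph theorem.

## 3. Proof of (a) and (b)

A *Gaussian pair* is a centered Gaussian vector $(\xi,\eta)$ in $X\times X$ with $\xi\sim\nu$ and $\eta\sim\mu$. Its *correlation operator* $T:H_\mu\to H_\nu$ is defined by
$$\langle Th,k\rangle_{H_\nu}=\mathbb E\big[w^\mu_h(\eta)\,w^\nu_k(\xi)\big].$$
It is a contraction by the Cauchy–Schwarz inequality.

**Lemma 1.** For a Gaussian pair with correlation operator $T$,
$$\Gamma(T)f(\xi)=\mathbb E[f(\eta)\mid\xi]\qquad(f\in L^2(\mu)).$$

*Proof.* The variable
$$Z_h=w_h^\mu(\eta)-w^\nu_{Th}(\xi)\tag{5}$$
is jointly Gaussian with, and orthogonal to, all the $w_k^\nu(\xi)$. It is therefore independent of $\xi$, and has variance $|h|^2-|Th|^2$. Hence
$$\mathbb E[e^\mu_h(\eta)\mid\xi]=\exp\big(w^\nu_{Th}(\xi)-\tfrac12|h|^2\big)\,\mathbb Ee^{Z_h}=e^\nu_{Th}(\xi).$$
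The claim follows from (2) and the totality of the $e_h^\mu$. ∎

**Proof of (a).** Take independent $\xi\sim\nu$ and $\theta\sim\mu$, and put $\eta=\widetilde{T^*}\xi+\widetilde S\theta$. For $a\in X$ and $h=Q_\mu a$, formula (4) gives
$$\langle a,\eta\rangle_X=w^\nu_{Th}(\xi)+w^\mu_{Sh}(\theta).$$
This has variance $|Th|^2+|Sh|^2=|h|^2=\langle Q_\mu a,a\rangle_X$. So $(\xi,\eta)$ is a Gaussian pair, and the same formula shows that its correlation operator is $T$.

By Fubini's theorem, the integral in (a) is a version of $\mathbb E[f(\eta)\mid\xi=x]$ for every $f\in L^1(\mu)$. Lemma 1 gives the identity. The norm is one because conditional expectation contracts $L^p$ and fixes constants. ∎

**Proof of (b).** Take independent $\xi\sim\nu$ and $\zeta\sim\sigma$, and put $\eta=U\xi+\zeta$. Then $(\xi,\eta)$ is a Gaussian pair. Let $T$ be its correlation operator. For $a\in X$ and $k\in H_\nu$, (1) gives
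$$\langle a,T^*k\rangle_X=\langle TQ_\mu a,k\rangle_{H_\nu}=\mathbb E\big[\langle a,\eta\rangle_X\,w^\nu_k(\xi)\big]=\mathbb E\big[\langle U^*a,\xi\rangle_X\,w^\nu_k(\xi)\big]=\langle a,Uk\rangle_X.$$
Thus $U|_{H_\nu}=T^*$, which is a contraction into $H_\mu$. The integral in (b) is a version of $\mathbb E[f(\eta)\mid\xi=x]$. Lemma 1 gives the identity on $L^2(\mu)$, and density extends it to $L^1(\mu)$. ∎

The last display also shows that $TQ_\mu a=Q_\nu U^*a$. By (4), $U$ is then a version of $\widetilde{T^*}$, and $\widetilde S\theta$ has covariance $Q_\mu-UQ_\nu U^*=Q_\sigma$. With this version, the integrals in (a) and (b) agree at *every* $x$ for bounded Borel $f$. This is the pointwise form of the representation in [AD].

From now on, $(\xi,\eta)$ is a Gaussian pair with correlation operator $T$, as constructed in (a).

## 4. Proof of (c): the halving argument

**Lemma 2.** Let $\alpha,\beta\in(0,1)$ satisfy $\rho^2\alpha\beta\le(1-\alpha)(1-\beta)$. For all nonnegative $F\in L^1(\mu)$ and $G\in L^1(\nu)$,
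$$\mathbb E\big[F(\eta)^\alpha G(\xi)^\beta\big]\le\mu(F)^\alpha\,\nu(G)^\beta.$$

*Proof.* Fix a compact interval $K\subset(0,\infty)$. For $L>0$ let
$$d(L)=\sup\Big\{\mathbb E\big[F(\eta)^\alpha G(\xi)^\beta\big]-\mu(F)^\alpha\nu(G)^\beta\ :\ F,G:X\to K\text{ are $L$-Lipschitz}\Big\}.$$
In Steps 1 and 2, $F$ and $G$ are any two such functions. Constants $C$ do not depend on $F$, $G$ or $L$.

*Step 1: $d(L)\le CL^3$.* Put
$$A=\frac{F(\eta)}{\mu(F)}-1,\qquad B=\frac{G(\xi)}{\nu(G)}-1.$$
These centered variables take values in a compact subinterval of $(-1,\infty)$ that depends only on $K$. By Taylor's formula,
$$(1+A)^\alpha(1+B)^\beta\le1+\alpha A+\beta B-\tfrac12\big[\alpha(1-\alpha)A^2-2\alpha\beta AB+\beta(1-\beta)B^2\big]+C\big(|A|^3+|B|^3\big).$$
Lemma 1 and (3) give $\mathbb E[AB]\le\rho\|A\|_2\|B\|_2$. By hypothesis, $\rho\alpha\beta\le\sqrt{\alpha(1-\alpha)\beta(1-\beta)}$. So the square bracket has nonnegative expectation.

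Next, $|F(\eta)-\mu(F)|\le L(\|\eta\|_X+\mathbb E\|\eta\|_X)$, and similarly for $G$. Hence $\mathbb E(|A|^3+|B|^3)\le CL^3$. Take expectations in Taylor's formula and multiply by the bounded factor $\mu(F)^\alpha\nu(G)^\beta$. This proves Step 1.

*Step 2: $d(L)\le2\,d(L/\sqrt2)$.* Define
$$F_y(z)=F\Big(\frac{y+z}{\sqrt2}\Big),\quad\bar F(y)=\mu(F_y),\qquad G_x(z)=G\Big(\frac{x+z}{\sqrt2}\Big),\quad\bar G(x)=\nu(G_x).$$
All these functions are $K$-valued and $L/\sqrt2$-Lipschitz.

Let $(\xi',\eta')$ be an independent copy of $(\xi,\eta)$. Then $(\xi+\xi',\eta+\eta')/\sqrt2$ has the same law as $(\xi,\eta)$. In particular, $\mu(\bar F)=\mu(F)$ and $\nu(\bar G)=\nu(G)$. Integrate first over $(\xi',\eta')$ and then over $(\xi,\eta)$, using the definition of $d$ each time:
$$\begin{aligned}
\mathbb E\big[F(\eta)^\alpha G(\xi)^\beta\big]
&=\mathbb E\big[F_\eta(\eta')^\alpha\,G_\xi(\xi')^\beta\big]\\
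&\le\mathbb E\big[\bar F(\eta)^\alpha\,\bar G(\xi)^\beta\big]+d(L/\sqrt2)\\
&\le\mu(F)^\alpha\nu(G)^\beta+2\,d(L/\sqrt2).
\end{aligned}$$

*Conclusion.* For every $n$,
$$d(L)\le2^n\,d(2^{-n/2}L)\le C\,2^{-n/2}L^3,$$
so $d(L)\le0$. As $K$ and $L$ were arbitrary, the lemma holds for bounded Lipschitz functions with positive infimum.

Every nonnegative integrable function is a limit of such functions, both in $L^1$ and almost everywhere. Indeed, take bounded Lipschitz $L^1$ approximants $F_n$, replace them by $\max(F_n,1/n)$, and pass to a subsequence. Fatou's lemma finishes the proof. ∎

**Proof of (c).** For the inequality, it suffices to treat $q=q_0$. If $p=1$, then $q_0=1$ and (a) applies. If $p>1$, take $\alpha=1/p$ and $\beta=1-1/q_0$. Then
$$\frac{(1-\alpha)(1-\beta)}{\alpha\beta}=\frac{p-1}{q_0-1}=\rho^2.$$
For bounded $g$, Lemma 2 with $F=|f|^{p}$ and $G=|g|^{1/\beta}$ gives
$$\Big|\int g\,\Gamma(T)f\,d\nu\Big|\le\mathbb E|f(\eta)g(\xi)|\le\|f\|_p\,\|g\|_{1/\beta}.$$
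By duality, $\|\Gamma(T)f\|_{q_0}\le\|f\|_p$.

For sharpness, note that $\|e_h^\mu\|_p=\exp\big((p-1)|h|^2/2\big)$. Thus
$$\frac{\|\Gamma(T)e^\mu_h\|_q}{\|e^\mu_h\|_p}=\exp\Big(\frac{(q-1)|Th|^2-(p-1)|h|^2}{2}\Big).\tag{6}$$
If $q>q_0$, the exponent is positive for some $h$, and scaling $h$ makes the ratio unbounded. Suppose that $\Gamma(T)$ nevertheless mapped all of $L^p(\mu)$ into $L^q(\nu)$. Its graph would be closed, because it is continuous into $L^1(\nu)$. It would then be bounded, a contradiction. ∎

## 5. Proof of (d), (e) and (f)

These deductions use standard devices; compare [Nu, §1.4] for (d) and [CG] for (e) and (f). The test at the endpoint $q=q_0$ is also used in [AD].

**Proof of (d).** First let $p\ge2$, and put $c=\sqrt{p-1}$. If $c\rho>1$, the trivial bound $2\|f\|_p$ suffices.

Otherwise $cT$ is a contraction and $\Gamma(T)=\Gamma(c^{-1}I)\Gamma(cT)$. The operator $\Gamma(c^{-1}I)$ fixes constants, and by (c) it is a contraction $L^2(\nu)\to L^p(\nu)$. Hence (3) gives
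$$\|\Gamma(T)f-\mu(f)\|_p\le\|\Gamma(cT)f-\mu(f)\|_2\le c\rho\|f\|_2\le c\rho\|f\|_p.$$

Now let $1<p<2$. By (2), for bounded $f$ and $g$,
$$\int g\,\big(\Gamma(T)f-\mu(f)\big)\,d\nu=\int f\,\big(\Gamma(T^*)g-\nu(g)\big)\,d\mu.$$
Apply the case already proved to $T^*$ and the conjugate exponent $p'$, for which $p'-1=(p-1)^{-1}$. Duality and density give the result. ∎

**Proof of (e).** *Sufficiency.* Each $T^{\odot n}$ is compact, and $\|T^{\odot n}\|\le\rho^n\to0$. So $\Gamma(T)$ is compact from $L^2(\mu)$ to $L^2(\nu)$.

Let $\mathcal S$ be the image of the unit ball of $L^p(\mu)$ under $\Gamma(T)$. For each $M>0$, any $f$ in this ball is the sum of $f1_{\{|f|\le M\}}$, whose $L^2$ norm is at most $M$, and a remainder whose $L^1$ norm is at most $M^{1-p}$. Thus $\mathcal S$ lies within distance $M^{1-p}$ of a compact subset of $L^1(\nu)$. Letting $M\to\infty$ shows that $\mathcal S$ is totally bounded in $L^1(\nu)$.

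By (c), $\mathcal S$ is bounded in $L^{q_0}(\nu)$. For $q<q_0$, Hölder's inequality gives $\|g\|_q\le\|g\|_1^{\delta}\|g\|_{q_0}^{1-\delta}$ with $\delta>0$. So $\mathcal S$ is totally bounded in $L^q(\nu)$.

*Necessity.* Suppose $\Gamma(T):L^p(\mu)\to L^q(\nu)$ is compact. By (c), $q\le q_0$. By (5), $\Gamma(T)w_h^\mu=w^\nu_{Th}$. The norms $\|w^\mu_h\|_p$ and $\|w^\nu_{Th}\|_q$ are fixed positive multiples of $|h|$ and $|Th|$, so $T$ is compact. In particular, there is a unit vector $h$ with $|Th|=\rho$.

Suppose $q=q_0$. By (6), the functions $\Gamma(T)e^\mu_{nh}/\|e^\mu_{nh}\|_p$ have $L^q$ norm one. They are positive and bounded above by $\exp(nw^\nu_{Th}-n^2\rho^2/2)$, so they tend to zero almost everywhere. No subsequence converges in $L^q$, contradicting compactness.

Suppose $\rho=1$. Then $Z_h=0$ in (5), so $\Gamma(T)$ maps $\sin(nw^\mu_h)$ to $g_n=\sin(nw^\nu_{Th})$. Since $\nu(\cos(rw^\nu_{Th}))=e^{-r^2/2}$ for real $r$,
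$$2\|g_n-g_m\|_q\ge2\|g_n-g_m\|_1\ge\|g_n-g_m\|_2^2\longrightarrow1\qquad\text{as }n,\ m,\ |n-m|\to\infty.$$
Again no subsequence converges, contradicting compactness. ∎

**Proof of (f).** The operator $T$ is the summand $n=1$ of $\Gamma(T)$. So either side of the equivalence implies that $T$ is Hilbert–Schmidt, and we may assume this.

Choose an orthonormal basis of $H_\mu$ consisting of eigenvectors of $T^*T$. The eigenvalues satisfy $\sum_k\lambda_k<\infty$ and $\max_k\lambda_k=\rho^2$. The normalized symmetric tensor products of these vectors form an orthonormal basis of the Fock space. They are eigenvectors of $\Gamma(T)^*\Gamma(T)=\Gamma(T^*T)$, with eigenvalues $\prod_k\lambda_k^{m_k}$. Here $(m_k)$ runs over the finitely supported sequences of nonnegative integers, and $0^0=1$. Consequently, in $[1,\infty]$,
$$\|\Gamma(T)\|_{HS}^2=\sum_{(m_k)}\prod_k\lambda_k^{m_k}=\prod_k\sum_{m\ge0}\lambda_k^m=\prod_k(1-\lambda_k)^{-1}.$$
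Since $\sum_k\lambda_k<\infty$, this product is finite exactly when every $\lambda_k<1$, that is, when $\rho<1$. ∎
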